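\documentclass[english,12pt]{amsart}
\usepackage{babel,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\db}{\overline{\partial}}

\begin{document}

\title[Abelian differentials on laminations]
{Abelian differentials and the Riemann--Roch problem on hyperbolic surface laminations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{57R30; 30F30; 30F60}
\keywords{Riemann surface lamination, solenoid, Teichm\"uller space, Riemann--Roch theorem}

\begin{abstract}
We prove that a generic complex structure on the universal hyperbolic solenoid has no non-zero continuous holomorphic $1$-form, and that a generic line bundle on this solenoid has sections only when its degree exceeds the canonical degree. In the other direction, Serre duality holds for the canonical bundle of a compact hyperbolic lamination exactly when the lamination satisfies an isoperimetric inequality. A simply connected leaf then yields infinitely many independent holomorphic $1$-forms, for every complex structure.
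\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal L$ be a Riemann surface lamination of a compact metrizable space $X$, with hyperbolic leaves. We call a section of a line bundle \textit{holomorphic} if it is continuous on $X$ and holomorphic along the leaves. An \textit{abelian differential} is a holomorphic section of the canonical bundle $K$.

D.~Sullivan \cite{Su1} showed that the Teichm\"uller space of $\mathcal L$ is modelled on the holomorphic sections of $K^2$. B.~Deroin \cite{De1} proved that these form an infinite dimensional space if some leaf is simply connected. S.~Alvarez and G.~Smith \cite{AS} extended this to every lamination which is not a finite union of closed surfaces. High powers of positive bundles were treated by \'E.~Ghys \cite{Gh}, B.~Deroin \cite{De2}, and J.~E.~Forn\ae ss and E.~F.~Wold \cite{FW}.

All these results concern bundles more positive than $K$. On a closed surface the theory starts lower: there are $g$ abelian differentials, and every line bundle of degree greater than $\frac12\deg K$ has a section. For laminations with an invariant measure there are \textit{measurable} counterparts of these facts, namely the index theorem of A.~Connes \cite{Co} and the $L^2$ Hodge theory of V.~Mu\~noz and R.~P\'erez-Marco \cite{MP}. We study here whether they hold for continuous sections.

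A \textit{solenoid} is the inverse limit $\mathcal S$ of a tower $\Sigma_0\leftarrow\Sigma_1\leftarrow\cdots$ of connected finite unramified coverings of a closed hyperbolic surface, with $\bigcap\pi_1(\Sigma_n)=1$. It is a minimal lamination with a simply connected leaf. For a prime $p$, we say that $\mathcal S$ is \textit{$p$-closed} if, for all $n$ and $r$, the covering of $\Sigma_n$ with group $H_1(\Sigma_n;{\bf Z}/p^r)$ is dominated by a level of the tower. The main example is the \textit{universal} solenoid, the limit of all finite coverings \cite{Su2,Sa}. The pro-$p$ and prosolvable solenoids are other examples.

\begin{thm}\label{main}
Let $\mathcal S$ be the universal hyperbolic solenoid, or any $p$-closed solenoid. For a residual set of points of the Teichm\"uller space of $\mathcal S$, the only abelian differential is zero.
\end{thm}

The complex structures coming from finite levels are dense, and each has infinitely many independent abelian differentials. All of these disappear at a generic point. There, no non-zero class of the infinite dimensional space $H^1(\mathcal S;{\bf R})$ has a continuous harmonic representative, and every holomorphic map from $\mathcal S$ to a complex torus or to a closed Riemann surface of positive genus is constant.

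The situation is reversed if $\mathcal L$ is \textit{expanding}. This means that the distance from a current to the closed currents is bounded by a constant times the mass of its boundary (Definition \ref{def}). The condition does not depend on the complex structure.

\begin{thm}\label{duality}
The following properties are equivalent.
\begin{enumerate}
\item[(a)] The lamination $\mathcal L$ is expanding.
\item[(b)] Every continuous $2$-form whose integrals against all invariant measures vanish is $\db$ of a continuous $(1,0)$-form.
\end{enumerate}
If they hold and some leaf is simply connected, then for every complex structure on $\mathcal L$ the space of abelian differentials is infinite dimensional.
\end{thm}

A solenoid is expanding exactly when the Cheeger constants of the $\Sigma_n$, or equivalently their first eigenvalues, stay away from zero. This is property $(\tau)$. By the theorems of Selberg and Jacquet--Langlands it holds for the congruence coverings of a compact Shimura curve (see \cite{Lu}).

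The same opposition appears for line bundles. Give $\mathcal S$ the complex structure of $\Sigma_0$. Let $E$ be a holomorphic line bundle on some $\Sigma_k$, and put $d=\deg E/\deg K_{\Sigma_k}$. For a smooth $(0,1)$-form $\beta$ on $\mathcal S$, let $E_\beta$ be the pull-back of $E$ with the operator $\db+\beta$. We write $H^0(E_\beta)$ and $H^1(E_\beta)$ for the kernel and cokernel of this operator on continuous sections.

\begin{thm}\label{RR}
Let $\mathcal S$ be a solenoid.
\begin{enumerate}
\item[(a)] If $d>1$, then $H^1(E_\beta)=0$ and $\dim H^0(E_\beta)=\infty$ for every $\beta$.
\item[(b)] If $\mathcal S$ is $p$-closed and $d\le1$, then $H^0(E_\beta)=0$ for a residual set of forms $\beta$.
\item[(c)] If $\mathcal S$ is expanding, there is $c=c(\mathcal S)>0$ such that $d>1-c$ implies $\dim H^1(E_\beta)\le1$ and $\dim H^0(E_\beta)=\infty$ for every $\beta$.
\end{enumerate}
\end{thm}

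So on the universal solenoid the threshold for the existence of sections is exactly $2g-2$, instead of the classical $g-1$. Part (a) is the range expected from earlier methods, and we include it to show that (b) is sharp. Finally, abelian differentials can be absent for topological reasons.

\begin{prop}\label{never}
There is a compact hyperbolic lamination with a simply connected leaf on which no complex structure has a non-zero abelian differential.
\end{prop}

Thus abelian differentials may exist for all complex structures, for a dense meagre set of them, or for none. We do not have a criterion deciding between these behaviours for an arbitrary lamination, and we do not know the best constant in Theorem \ref{RR}(c).

The constructions of \cite{Gh,De1} rest on Poincar\'e's Fuchsian series. These converge for $K^2$ because the hyperbolic norm of $dz^2$ is integrable on the disc. The norm of $dz$ is not, so we argue by duality instead. For existence, we show that the modulus of an almost holomorphic current is almost invariant. The first eigenvalue then plays a role similar to the one it has in the gonality bound of P.~Li and S.-T.~Yau \cite{LY}. For vanishing, we use the failure of the Calder\'on--Zygmund inequality in $L^1$, an elementary case of D.~Ornstein's theorem \cite{Or}. We transplant it to large scales on homology coverings by means of the Abel--Jacobi map. A category theorem on this Teichm\"uller space, concerning extremal maps, was proved earlier by A.~Epstein, V.~Markovi\'c and D.~\v Sari\'c \cite{EMS}. Proposition \ref{never} is in the spirit of the cocycle rigidity of shifts \cite{CJ}.

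Section \ref{almost} contains the basic estimate for currents. We deduce Theorem \ref{duality} in section \ref{expanding} and Theorem \ref{RR} in section \ref{bundles}. Section \ref{example} gives the example of Proposition \ref{never}. After a lemma in section \ref{technical}, we prove Theorem \ref{main} in section \ref{proof}.

\section{Almost holomorphic currents}\label{almost}

An object on $X$ is \textit{smooth} if it is $C^\infty$ along the leaves and all its leafwise derivatives are continuous on $X$. Smooth sections of a bundle form a separable Fr\'echet space. A complex structure on $\mathcal L$ is given by a smooth Beltrami coefficient $\mu$ with $|\mu|<1$. The leafwise metric of curvature $-1$ is smooth \cite{Ca,Ve}. We denote its area form by $dA$ and its Laplacian by $\Delta$. We shall use the following notions.\\

(i) A complex measure $M$ on $X$ acts on $2$-forms by $\langle M,f\,dA\rangle=\int f\,dM$. Its mass is $\|M\|$, and we put
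\[ \|dM\|=\sup\{|\langle M,d\eta\rangle| : \eta\text{ a smooth real $1$-form},\ |\eta|\le1\}.\]
We say that $M$ is \textit{invariant} if $\|dM\|=0$. Locally it is then the product of $dA$ and a holonomy invariant transverse measure. The invariant measures form a weak-$*$ closed space $\mathcal I$.\\

(ii) Let $F$ be a holomorphic line bundle with a smooth hermitian metric. Its \textit{curvature} is the function $\kappa_F=-\Delta\log|e|$, where $e$ is a local holomorphic frame. Thus $\kappa_K=1$. An \textit{$F$-current} is a continuous linear form $T$ on the continuous $2$-forms with values in $F^{-1}$. Its variation $|T|$ is a positive measure, of mass $\|T\|$. We let $\|\db T\|$ be the supremum of $|T(\db\varphi)|$ over the smooth sections $\varphi$ of $K\otimes F^{-1}$ with $|\varphi|\le1$.\\

(iii) Put $E=K\otimes F^{-1}$. Consider $\db_E$ as a closed operator between spaces of continuous sections, derivatives being taken in the sense of distributions on the leaves. By a partition of unity and convolution along the plaques, smooth sections are dense in its domain for the graph norm. So its adjoint is defined on the $F$-currents with $\|\db T\|<\infty$, and $\|\db_E^*T\|=\|\db T\|$. By the closed range theorem, $\db_E$ has closed range if and only if $\db_E^*$ has. The range is then the annihilator of $\ker\db_E^*$.\\

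\begin{lem}\label{key}
Suppose that $\kappa_F\le\kappa$ for a constant $\kappa$. There is a constant $C$ such that, for every $F$-current $T$ with $\|T\|=1$ and $\delta:=\|\db T\|\le1$, the following holds.
\begin{enumerate}
\item[(a)] If $\kappa<0$, then $\delta\ge1/C$.
\item[(b)] If $\kappa\ge0$, there is a positive measure $M$ with
\[ \big\|M-|T|\big\|\le C\delta,\qquad \|dM\|\le\sqrt\kappa+C\sqrt\delta .\]
\item[(c)] If $F$ is the trivial hermitian bundle, there is a complex measure $N$ with $\|N-T\|\le C\delta$ and $\|dN\|\le C\sqrt\delta$.
\end{enumerate}
\end{lem}

\noindent\textit{Proof.} The letter $C$ denotes constants independent of $T$. Cover $X$ by finitely many flow boxes $U_i={\bf D}\times\mathcal T_i$, each relatively compact in a flow box where $F$ is holomorphically trivial. Let $(\chi_i)$ be a smooth partition of unity subordinate to this cover.

In $U_i$, the current $T$ is a complex measure, and $R=\partial T/\partial\bar z$ is a measure of mass at most $C\delta$. Let $\nu_i$ be the projection of $|T|+|R|$ to $\mathcal T_i$, and disintegrate $T=\int T_t\,d\nu_i$ and $R=\int R_t\,d\nu_i$. Testing against a countable dense family of functions of $z$, multiplied by arbitrary test functions of $t$, we get $\partial T_t/\partial\bar z=R_t$ for almost every $t$. The Cauchy transform $v_t=\frac1{\pi z}*R_t$ satisfies $\|v_t\|_{L^1({\bf D})}\le C\|R_t\|$. By Weyl's lemma, $s_t=T_t-v_t$ is a holomorphic section of $F$ on the plaque. Put
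\[ S_i=\int s_t\,d\nu_i(t),\qquad f_t=|s_t|,\qquad M_i=|S_i|=\int f_t\,dA\,d\nu_i(t).\]
Then
\begin{equation}\label{close}
\|S_i-T\|_{U_i}\le C\delta,\qquad \big\|M_i-|T|\big\|_{U_i}\le C\delta .
\end{equation}
So $M=\sum\chi_iM_i$ satisfies $\|M-|T|\|\le C\delta$. In particular its mass is $1+O(\delta)$.

If $s_t\not\equiv0$, then away from the zeros we have
\[ \Delta f_t=|\nabla f_t|^2/f_t-\kappa_Ff_t .\]
Near a zero, $f_t$ is the product of $|z-z_0|^k$ and a smooth function. It belongs to $W^{2,1}$, so the identity holds in the sense of distributions. Multiplying by $\chi_i$, integrating and summing, we obtain
\[ I:=\sum_i\iint\chi_i\frac{|\nabla f_t|^2}{f_t}\,dA\,d\nu_i\le\kappa\|M\|+\sum_i\int\Delta\chi_i\,dM_i .\]
Since $\sum\Delta\chi_i=0$, we may replace $M_i$ by $M_i-|T|$ in the last sum. By (\ref{close}),
\[ 0\le I\le\kappa+C\delta .\]
This proves (a). For $\kappa\ge0$, the Cauchy--Schwarz inequality gives
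\[ J:=\sum_i\iint\chi_i|\nabla f_t|\,dA\,d\nu_i\le(I\,\|M\|)^{1/2}\le\sqrt\kappa+C\sqrt\delta .\]
Let $\eta$ be a smooth real $1$-form with $|\eta|\le1$. Integration by parts on the plaques gives
\[ \langle M,d\eta\rangle=-\sum_i\iint\chi_i\,df_t\wedge\eta\;d\nu_i-\sum_i\langle M_i,d\chi_i\wedge\eta\rangle .\]
The first sum is bounded by $J$. The second is bounded by $C\delta$, because of (\ref{close}) and $\sum d\chi_i=0$. This proves (b).

For (c) take $\kappa=0$ and $N=\sum\chi_iS_i$. A holomorphic function satisfies $|\nabla s_t|=\sqrt2\,|\nabla f_t|$ almost everywhere, so the same computation gives $\|dN\|\le\sqrt2J+C\delta$. The lemma is proved.

\section{Expanding laminations}\label{expanding}

\begin{defn}\label{def}
The lamination $\mathcal L$ is \textit{expanding} if there is a constant $C$ such that every complex measure $M$ satisfies
\[ \mathrm{dist}(M,\mathcal I)\le C\,\|dM\| .\]
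\end{defn}

If $M$ is viewed as a linear form on $2$-forms, a change of smooth leafwise metric alters both sides by bounded factors. So the property does not depend on the complex structure.\\

\noindent\textit{Proof of Theorem \ref{duality}.} We take $E=K$, so that $F$ is trivial and $\db_K\alpha=d\alpha$. An invariant measure satisfies $\db T=0$. Conversely, Lemma \ref{key}(c) with $\delta=0$ shows that $\db T=0$ implies $T\in\mathcal I$. Thus $\ker\db_K^*=\mathcal I$.

Assume (a). Let $T\notin\mathcal I$ be in the domain of the adjoint. After subtracting an invariant measure and rescaling, we have $\|T\|=1$ and $\mathrm{dist}(T,\mathcal I)\ge\frac12$. If $\delta=\|\db T\|\le1$, Lemma \ref{key}(c) gives
\[ \tfrac12\le\|T-N\|+\mathrm{dist}(N,\mathcal I)\le C\delta+C\sqrt\delta .\]
So $\delta$ is bounded from below, and $\db_K^*$ has closed range. By (iii) we get (b).

Assume (b). By the open mapping theorem, every $2$-form $\theta$ annihilating $\mathcal I$ can be written
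\begin{equation}\label{solve}
\theta=d\alpha,\qquad \alpha\text{ of type }(1,0),\qquad \|\alpha\|_\infty\le C\|\theta\|_\infty .
\end{equation}
Approximating $\alpha$ by smooth forms as in (iii), we get $|\langle M,\theta\rangle|\le2C\|dM\|\,\|\theta\|_\infty$. Since $\mathcal I$ is weak-$*$ closed, the supremum of $|\langle M,\theta\rangle|$ over such $\theta$ of norm one is $\mathrm{dist}(M,\mathcal I)$. This gives (a).

Now suppose that (a) holds and that the leaf of $x$ is simply connected. Fix any complex structure and an integer $n$. Uniformizing the leaves through a transversal $\mathcal T$ at $x$ gives a local isomorphism of laminations ${\bf D}\times\mathcal T\to X$ (\cite{Ca,Ve}, see \cite[\S4]{De1}). It is injective on ${\bf D}\times\{x\}$. Given $R$, we can therefore shrink $\mathcal T$ so that it embeds $B_R\times\mathcal T$, where $B_R$ is the hyperbolic ball of radius $R$ about $0$.

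Choose a smooth function $\chi$ supported in $B_{R-1}$, equal to $1$ on $B_{R-2}$, with $|\nabla\chi|\le2$. Choose a continuous $\psi:\mathcal T\to[0,1]$ with compact support and $\psi(x)=1$. The forms
\[ \alpha_k=\chi(z)\psi(t)\,z^kdz,\qquad 0\le k<n,\]
extend by zero to $X$. The hyperbolic norm of $z^kdz$ at distance $r$ from $0$ is $O(e^{-r})$, so $\|d\alpha_k\|_\infty\le Ce^{-R}$. By (\ref{solve}) there are $(1,0)$-forms $\alpha'_k$ with $d\alpha'_k=d\alpha_k$ and $\|\alpha'_k\|_\infty\le Ce^{-R}$, where $C$ does not depend on $R$. The abelian differentials $\alpha_k-\alpha'_k$ are within $Ce^{-R}$ of $z^kdz$ on $B_1\times\{x\}$. For large $R$ they are linearly independent. Since $n$ is arbitrary, the theorem is proved.\\

We end the section with the examples. On a solenoid, let $m$ be the probability measure which projects to the normalized area on each $\Sigma_n$. It is invariant. Averaging along the fibres of $\mathcal S\to\Sigma_n$ shows that objects coming from finite levels are dense among continuous objects, and also among smooth ones. Let $h_n$ be the Cheeger constant of $\Sigma_n$.

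\begin{prop}\label{cheeger}
A lamination without positive invariant measure is expanding. A solenoid is expanding if and only if $h=\inf h_n>0$. In that case every real measure satisfies
\begin{equation}\label{poincare}
\|M-M(\mathcal S)\,m\|\le\frac2h\,\|dM\| .
\end{equation}
\end{prop}

\noindent\textit{Proof.} Suppose that $\|T_j\|=1$ and $\|dT_j\|\to0$. Then $\|\db T_j\|\to0$, and Lemma \ref{key}(b) gives positive measures $M_j$ with $\|M_j\|\to1$ and $\|dM_j\|\to0$. Any weak limit is an invariant probability measure. This proves the first assertion.

Let $M$ be a real measure on a solenoid, and $M_n$ its image on $\Sigma_n$. Then $\|dM_n\|\le\|dM\|$. Cheeger's inequality for functions of bounded variation bounds the distance from $M_n$ to its mean by $2\|dM_n\|/h_n$. The mass of a measure on $\mathcal S$ is the supremum of the masses of its images. Hence $\mathcal I={\bf C}m$, and (\ref{poincare}) holds if $h>0$. Conversely, Definition \ref{def} applied to the restriction of $m$ to the preimage of a domain of $\Sigma_n$ gives $h_n\ge1/C$. The proposition is proved.

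\section{Line bundles on solenoids}\label{bundles}

For (c) we need to know that two independent currents cannot have almost constant modulus together with all their combinations.

\begin{lem}\label{two}
There is an absolute constant $\eta_0>0$ such that every two dimensional space of $F$-currents on $\mathcal S$ contains a current $T$ with
\[ \big\||T|-\|T\|\,m\big\|>\eta_0\|T\| .\]
\end{lem}

\noindent\textit{Proof.} Let $Z$ be a finite subset of the disc $\{|z|\le3\}$ which comes within $\frac14$ of each point of the disc. Choose $\eta_0$ with $2\eta_0(\#Z+2)<1$, and suppose that a plane $P$ contradicts the statement. For non-zero $T\in P$, let $f_T$ be the density of the absolutely continuous part of $T$ with respect to $m$. Outside a set of measure $2\eta_0$ we have $\frac12\|T\|<|f_T|<\frac32\|T\|$.

Choose $T_1,T_2\in P$ of norm one with $\|T_2-zT_1\|\ge1$ for all $z\in{\bf C}$, and write $f_1,f_2$ for their densities. There is a point at which
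\[ \tfrac12<|f_1|<\tfrac32,\qquad |f_2|<\tfrac32,\qquad |f_2-zf_1|>\tfrac12\quad\text{for all }z\in Z.\]
At that point $f_2=z_0f_1$ with $|z_0|<3$. Taking $z\in Z$ within $\frac14$ of $z_0$ gives $|f_2-zf_1|<\frac38$. This contradiction proves the lemma.\\

\noindent\textit{Proof of Theorem \ref{RR}(a) and (c).} Put $F=K\otimes E_\beta^{-1}$, with a metric coming from $\Sigma_k$. The form $\beta$ changes the curvature form by an exact form, so $\int\kappa_F\,dm=1-d$. Approximate $\kappa_F$ uniformly by a smooth function $\kappa_n$ on some $\Sigma_n$ with the same mean. Solve $\Delta\varphi=\kappa_n-(1-d)$ on $\Sigma_n$, and multiply the norm of $F$ by $e^\varphi$. In this way $\kappa_F$ can be made uniformly as close to $1-d$ as we wish.

If $d>1$, Lemma \ref{key}(a) shows that $\db^*_{E_\beta}$ is bounded from below. So $H^1(E_\beta)=0$.

In case (c), put $c=\min(\frac12,(h\eta_0/4)^2)$. If $d>1-c$ we may assume that $\kappa_F\le c$. By Lemma \ref{key}(b) and (\ref{poincare}), a current with $\|T\|=1$ and $\|\db T\|=\delta\le1$ satisfies
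\[ \big\||T|-m\big\|\le\frac{2\sqrt c}h+C\sqrt\delta\le\frac{\eta_0}2+C\sqrt\delta .\]
By Lemma \ref{two}, there is $\delta_0>0$ such that the inequality $\|\db T\|\le\delta_0\|T\|$ does not hold throughout any plane of currents.

Suppose that $\db^*_{E_\beta}$ is not bounded from below. Choose $T_1$ of norm one with $\|\db T_1\|\le\delta_0/3$, and a linear form $\ell$ of norm one with $\ell(T_1)=1$. Let $T_2\in\ker\ell$ have norm one. If $T=aT_1+bT_2$, then $|a|\le\|T\|$ and $|b|\le2\|T\|$. So we cannot have $\|\db T_2\|\le\delta_0/3$. The adjoint is therefore bounded from below on $\ker\ell$. In both cases it has closed range and a kernel of dimension at most one, which gives $\dim H^1(E_\beta)\le1$.

Under the hypotheses of (a) or (c), the operators $\db+\beta$ are thus semi-Fredholm for all $\beta$. They differ from one another by bounded operators depending continuously on $\beta$. Their index, finite or not, is then constant \cite[IV, \S5]{Ka}. For $\beta=0$ the kernel contains $H^0(\Sigma_n,E)$. By the classical Riemann--Roch theorem this space has dimension at least $(2d-1)(g_n-1)$, where $g_n$ is the genus of $\Sigma_n$. Since $d>\frac12$, the index is $+\infty$. This proves (a) and (c).\\

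\noindent\textit{Proof of Theorem \ref{RR}(b).} Fix a metric on $E$. For a smooth section $\tau$ of $K\otimes E^{-1}$ on a finite level, put $D_\beta\tau=\db\tau-\beta\wedge\tau$. If $(\db+\beta)s=0$, then $d(s\tau)=s\,D_\beta\tau$, and hence
\begin{equation}\label{orth}
\langle m,s\,D_\beta\tau\rangle=0 .
\end{equation}
Let $\sigma$ run through a countable family of smooth sections of $E$ on finite levels which is dense in the unit sphere of the continuous sections. Define the closed set
\[ Z(\sigma)=\Big\{\beta : |\langle m,\sigma\,D_\beta\tau\rangle|\le\tfrac14\int|D_\beta\tau|\,dm\ \text{ for all }\tau\Big\}.\]
If $E_\beta$ has a holomorphic section $s$ of norm one and $\|s-\sigma\|_\infty\le\frac14$, then $\beta\in Z(\sigma)$ by (\ref{orth}). It is therefore enough to prove that $Z(\sigma)$ has empty interior.

Otherwise, choose an interior point $\beta_0$ coming from a level $\Sigma_n$. The bundle $K\otimes E_{\beta_0}^{-1}$ has degree $\ge0$ on $\Sigma_n$. It is thus the product of a bundle with a non-zero section and a bundle $N$ of degree zero. Adding small antiholomorphic $1$-forms to $\beta_0$ moves $N$ in an open subset of the Jacobian. The points of order a power of $p$ are dense in the Jacobian, so we may assume that $N$ has order $p^r$.

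Since $\mathcal S$ is $p$-closed, $N$ becomes trivial on a higher level. We obtain on that level a section $\tau\ne0$ with $D_{\beta_0}\tau=0$. Raising the level again, we may assume that $\sigma$ is defined there too. Choose a small disc on which $|\sigma|>\frac34$ and $\tau\neq0$. Choose a non-zero smooth $(0,1)$-form $\gamma$, supported in this disc, such that $\sigma\,\gamma\wedge\tau$ is a non-negative multiple of $dA$. For $\beta=\beta_0+t\gamma$ we have $D_\beta\tau=-t\gamma\wedge\tau$, so that
\[ |\langle m,\sigma\,D_\beta\tau\rangle|\ge\tfrac34\int|D_\beta\tau|\,dm>0\]
for every $t>0$. This contradicts the choice of $\beta_0$, and the theorem is proved.

\section{A lamination without abelian differentials}\label{example}

We prove Proposition \ref{never}. Let $\Gamma$ be the triangle group $(2,3,7)$, and $P$ the set of the nine non-trivial powers of its three elliptic generators. A \textit{colouring} is a map $\xi:\Gamma\to\{1,\dots,11\}$ with $\xi(g)\ne\xi(gs)$ for all $g\in\Gamma$ and $s\in P$. The group acts by left translations on the compact space $\Xi$ of colourings. Every non-trivial torsion element is conjugate into $P$, so it fixes no colouring. Hence $X=({\bf D}\times\Xi)/\Gamma$ is a compact hyperbolic lamination.

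If $\Gamma'\subset\Gamma$ is torsion free, the graph on $\Gamma'\backslash\Gamma$ defined by $P$ has no loops and has degree at most $9$. So a colouring of an induced subgraph extends to the whole graph, with at least two choices at each new vertex. Together with residual finiteness, this shows that colourings with finite orbit are dense in $\Xi$. It also shows that the fixed set of each element other than $1$ is nowhere dense. By Baire's theorem, some leaf is simply connected.

Let $\omega$ be a continuous leafwise closed $1$-form on $X$. It lifts to a continuous equivariant family of closed forms $\omega_\xi$ on ${\bf D}$. If a hyperbolic element $\gamma$ fixes $\xi$, put $\mathrm{Per}(\gamma,\xi)=\int_z^{\gamma z}\omega_\xi$. We claim that this number does not depend on $\xi$.

Let $\xi$ and $\xi'$ be fixed by $\gamma$. Replacing $\gamma$ by a power, we may assume that it lies in a torsion free subgroup of finite index. Identify $\Gamma$ with a free orbit in ${\bf D}$, and fix a large number $R$. By P.~Scott's theorem \cite{Sc}, every compact subset of ${\bf D}/\langle\gamma\rangle$ embeds in a closed surface $Y={\bf D}/\Gamma_1$ with $\gamma\in\Gamma_1\subset\Gamma$. So we can assume that $\gamma$ is a simple closed geodesic of $Y$, with an embedded collar much wider than $R$. There are two cases.

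If $\gamma$ separates $Y$, extend the restrictions of $\xi$ and $\xi'$ to the $R$-collar to two colourings of $Y$. The period of $\gamma$ is zero for both.

If $\gamma$ does not separate, cut two copies of $Y$ along $\gamma$ and glue them crosswise. In this double covering, $\gamma$ has two homologous lifts with disjoint collars. Colour one $R$-collar by $\xi$ and the other by $\xi'$, and extend to the whole surface. The two lifts have the same period.

In both cases we have found two $\gamma$-invariant colourings with the same period, agreeing with $\xi$ and $\xi'$ respectively within distance $R$ of the axis. Letting $R\to\infty$ proves the claim.

Now let $\xi$ be fixed by a torsion free normal subgroup $\Gamma'$ of finite index. For $g\in\Gamma$ and $\gamma\in\Gamma'\setminus\{1\}$, the claim gives
\[ \mathrm{Per}(g\gamma g^{-1},\xi)=\mathrm{Per}(g\gamma g^{-1},g\xi)=\mathrm{Per}(\gamma,\xi).\]
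So the class of $\omega_\xi$ lies in $H^1(\Gamma';{\bf C})^\Gamma=H^1(\Gamma;{\bf C})=0$. If $\omega$ is holomorphic for some complex structure, then $\omega_\xi$ is an exact holomorphic form on the closed surface ${\bf D}/\Gamma'$, and it vanishes. By density $\omega=0$. The proposition is proved.

\section{A technical lemma}\label{technical}

For a smooth function $V$ on ${\bf C}^g$, $g\ge2$, we write
\[ V_1=\frac{\partial V}{\partial w_1},\qquad e(V)=\sum_{j\ge2}\Big|\frac{\partial V}{\partial w_j}\Big|+\sum_{j\ge1}\Big|\frac{\partial V}{\partial\bar w_j}\Big| .\]
The following is the case of Ornstein's theorem \cite{Or} that we need.

\begin{lem}\label{ornstein}
For every $\eta>0$ there is a smooth function $V$ with compact support such that $\int|V_1|=1$ and $\int e(V)\le\eta$.
\end{lem}

\noindent\textit{Proof.} Let $\chi$ be a smooth function on ${\bf C}$, equal to $1$ for $|z|\le1$ and to $0$ for $|z|\ge2$. For large $N$ put
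\[ v(z)=\frac{\chi(z)-\chi(Nz)}z .\]
By a change of variable, $\int|v_{\bar z}|\le2\int|\chi_{\bar z}|/|z|$, which does not depend on $N$. On the annulus $2/N\le|z|\le1$ we have $v=1/z$, so $\int|v_z|\ge2\pi\log(N/2)$. Fix $N$ such that $\int|v_{\bar z}|\le\frac\eta2\int|v_z|$.

Now put $V(w)=v(w_1)\varphi(w_2/L,\dots,w_g/L)$, where $\varphi\neq0$ is smooth with compact support. The $L^1$-norms of the derivatives in $w_2,\dots,w_g$ are $O(1/L)$ times $\int|V_1|$. It remains to take $L$ large and to normalize. The lemma is proved.

\section{Proof of the main theorem}\label{proof}

Let $\mathcal M$ be the space of smooth Beltrami coefficients on $\mathcal S$ with $|\mu|<1$. It is a Polish space. Types and norms of forms refer to the structure of $\Sigma_0$. For $\mu\in\mathcal M$ and a complex $1$-form $\zeta$, put
\[ D_\mu\zeta=\zeta^{0,1}-\mu\,\zeta^{1,0}.\]
This vanishes exactly when $\zeta$ has type $(1,0)$ for $\mu$. An abelian differential for $\mu$ is a continuous closed form $\omega=\alpha+\mu\alpha$, where $\alpha$ has type $(1,0)$. For every smooth function $u$ we have $\omega\wedge du=\alpha\wedge D_\mu du$. By Stokes' formula,
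\begin{equation}\label{stokes}
\langle m,\alpha\wedge D_\mu du\rangle=0 .
\end{equation}

Let $\sigma$ run through a countable family of smooth $(1,0)$-forms on finite levels which is dense in the unit sphere of the continuous $(1,0)$-forms. Let $W(\sigma)$ be the closed set of those $\mu\in\mathcal M$ for which
\begin{equation}\label{W}
|\langle m,\sigma\wedge D_\mu du\rangle|\le\tfrac14\int|D_\mu du|\,dm\quad\text{for all smooth }u .
\end{equation}
By (\ref{stokes}), every $\mu$ having a non-zero abelian differential belongs to some $W(\sigma)$. We show that $W(\sigma)$ has empty interior.

Suppose the contrary. Choose an interior point $\mu_0$ and a level $Y=\Sigma_n$, of genus $g$, on which both $\mu_0$ and $\sigma$ are defined. Let $\theta_1,\dots,\theta_g$ be a basis of the holomorphic $1$-forms of $(Y,\mu_0)$, and put $a=\theta_1^{1,0}$. Choose a small disc in $Y$ on which $|\sigma|>\frac34$ and $a\ne0$. Choose a non-zero smooth Beltrami coefficient $\nu$, supported in this disc, such that $\sigma\wedge\nu a$ is a non-negative multiple of $dA$. Then
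\begin{equation}\label{AB}
A:=\int_Y\sigma\wedge\nu a\ \ge\ \tfrac34B,\qquad\text{where } B:=\int_Y|\nu a|\,dA>0 .
\end{equation}
Since $\mu_0$ is an interior point, there are $t>0$ and an integer $\ell$ with the following property.\\

(iv) If $f$ is a smooth function on $\mathcal S$ whose leafwise derivatives of orders $0,\dots,\ell$ are bounded by $1$, then $\mu_0+tf\nu\in W(\sigma)$.\\

Let $\hat Y$ be the covering of $Y$ with group $H=H_1(Y;{\bf Z})$. Let $w:\hat Y\to{\bf C}^g$ be the Abel--Jacobi map, defined by $dw_j=\theta_j$. It is proper, and equivariant for the action of $H$ on ${\bf C}^g$ by the period lattice $\Lambda$. We use two properties of the functions $\Phi(\varepsilon w)$, where $\Phi$ is continuous with compact support in ${\bf C}^g$ and $\varepsilon>0$.\\

(v) For $r$ large, a given compact subset of $\hat Y$ embeds in $\hat Y/p^rH$. This surface is dominated by a level of the tower, since $\mathcal S$ is $p$-closed. So finitely many functions $\Phi(\varepsilon w)$ can be extended by zero to $\hat Y/p^rH$ and pulled back to $\mathcal S$. For integrands supported in that compact set, integration against $m$ is integration on $\hat Y$, up to a common positive factor.\\

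(vi) For every continuous function $f$ on $Y$,
\[ \lim_{\varepsilon\to0}\ \varepsilon^{2g}\,\mathrm{vol}({\bf C}^g/\Lambda)\int_{\hat Y}\Phi(\varepsilon w)f\,dA=\int_{{\bf C}^g}\Phi\cdot\int_Yf\,dA .\]
Indeed, unfolding over a fundamental domain of $H$ produces the Riemann sums $\sum_{\lambda\in\Lambda}\Phi(\varepsilon w+\varepsilon\lambda)$.\\

Let $\eta>0$ and let $V$ be given by Lemma \ref{ornstein}. Choose a smooth function $\psi$ on ${\bf C}^g$, with compact support, such that $|\psi|\le1$ and $|\int\psi V_1|\ge\frac23$. Using (v), define on $\mathcal S$
\[ u=V(\varepsilon w),\qquad \mu=\mu_0+t\,\psi(\varepsilon w)\,\nu .\]
The derivatives of $w$ of positive order come from $Y$, so they are bounded. Hence $\mu\in W(\sigma)$ for all small $\varepsilon$, by (iv).

By the chain rule,
\[ du=\varepsilon V_1(\varepsilon w)\,\theta_1+O\big(\varepsilon\,e(V)(\varepsilon w)\big).\]
Since $D_{\mu_0}\theta_1=0$ and $|D_\mu\zeta|\le2|\zeta|$, it follows that
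\[ D_\mu du=-\varepsilon t\,(\psi V_1)(\varepsilon w)\,\nu a+O\big(\varepsilon\,e(V)(\varepsilon w)\big).\]
The implied constants depend only on the forms $\theta_j$. Insert this expression in (\ref{W}), and regard both sides as integrals on $\hat Y$ by (v). Multiply by $\varepsilon^{2g-1}\mathrm{vol}({\bf C}^g/\Lambda)$ and let $\varepsilon\to0$. By (vi) we get
\[ tA\,\Big|\int\psi V_1\Big|\le\frac{tB}4\int|\psi V_1|+C\int e(V),\]
where $C$ depends only on $Y$ and the $\theta_j$. With (\ref{AB}), this gives
\[ \frac{tB}2\le\frac{tB}4+C\eta .\]
The numbers $t$, $B$ and $C$ were fixed before $\eta$, so we reach a contradiction by taking $\eta$ small.

Thus $\mathcal G=\mathcal M\setminus\bigcup_\sigma W(\sigma)$ is a dense $G_\delta$, and no structure in $\mathcal G$ has a non-zero abelian differential.

It remains to pass to the Teichm\"uller space. This is a separable Banach manifold, and the projection $\Pi$ from $\mathcal M$ onto it is continuous \cite{Su1,Su2,Sa}. The projection is also open. Indeed, in the Bers chart based at any $\mu\in\mathcal M$, the Ahlfors--Weill formula gives a local section of $\Pi$ through $\mu$, and Cauchy's estimates show that this section is continuous for the smooth topology.

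The set $\Pi(\mathcal G)$ is analytic, so it has the Baire property. If it were not residual, it would be meagre in some non-empty open set $U$. Preimages of meagre sets under a continuous open map are meagre, so $\mathcal G$ would be meagre in $\Pi^{-1}(U)$, which is absurd. Hence $\Pi(\mathcal G)$ is residual. Two structures with the same image under $\Pi$ define isomorphic laminations, so no point of $\Pi(\mathcal G)$ has a non-zero abelian differential. Theorem \ref{main} is proved.

\begin{thebibliography}{EMS}

\bibitem[AS]{AS} S.~Alvarez, G.~Smith. Earthquakes and graftings of hyperbolic surface laminations. arXiv:1907.12126.

\bibitem[Ca]{Ca} A.~Candel. Uniformization of surface laminations. \textit{Ann. Sci. \'Ecole Norm. Sup.} 26 (1993), 489--516.

\bibitem[CJ]{CJ} N.-P.~Chung, Y.~Jiang. Continuous cocycle superrigidity for shifts and groups with one end. \textit{Math. Ann.} 368 (2017).

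\bibitem[Co]{Co} A.~Connes. Sur la th\'eorie non commutative de l'int\'egration. In \textit{Alg\`ebres d'op\'erateurs}, Lecture Notes in Math. 725, Springer, 1979.

\bibitem[De1]{De1} B.~Deroin. Nonrigidity of hyperbolic surfaces laminations. \textit{Proc. Amer. Math. Soc.} 135 (2007), 873--881.

\bibitem[De2]{De2} B.~Deroin. Laminations dans les espaces projectifs complexes. arXiv:math/0410376.

\bibitem[EMS]{EMS} A.~Epstein, V.~Markovi\'c, D.~\v Sari\'c. Extremal maps of the universal hyperbolic solenoid. See also the account in \cite{Sa}.

\bibitem[FW]{FW} J.~E.~Forn\ae ss, E.~F.~Wold. Solving $\db_b$ on hyperbolic laminations. arXiv:1108.2286.

\bibitem[Gh]{Gh} \'E.~Ghys. Laminations par surfaces de Riemann. \textit{Panor. Synth\`eses} 8 (1999), 49--95.

\bibitem[Ka]{Ka} T.~Kato. \textit{Perturbation theory for linear operators}. Springer, 1966.

\bibitem[LY]{LY} P.~Li, S.-T.~Yau. A new conformal invariant and its applications to the Willmore conjecture and the first eigenvalue of compact surfaces. \textit{Invent. Math.} 69 (1982), 269--291.

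\bibitem[Lu]{Lu} A.~Lubotzky. \textit{Discrete groups, expanding graphs and invariant measures}. Birkh\"auser, 1994.

\bibitem[MP]{MP} V.~Mu\~noz, R.~P\'erez-Marco. Hodge theory for Riemannian solenoids. arXiv:1004.4120.

\bibitem[Or]{Or} D.~Ornstein. A non-inequality for differential operators in the $L_1$ norm. \textit{Arch. Rational Mech. Anal.} 11 (1962), 40--49.

\bibitem[Sa]{Sa} D.~\v Sari\'c. The Teichm\"uller theory of the solenoid. In \textit{Handbook of Teichm\"uller theory II}, Eur. Math. Soc., 2009, 811--857.

\bibitem[Sc]{Sc} P.~Scott. Subgroups of surface groups are almost geometric. \textit{J. London Math. Soc.} 17 (1978), 555--565.

\bibitem[Su1]{Su1} D.~Sullivan. Linking the universalities of Milnor--Thurston, Feigenbaum and Ahlfors--Bers. In \textit{Topological methods in modern mathematics}, Publish or Perish, 1993, 543--564.

\bibitem[Su2]{Su2} D.~Sullivan. Solenoidal manifolds. \textit{J. Singul.} 9 (2014), 203--205.

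\bibitem[Ve]{Ve} A.~Verjovsky. A uniformization theorem for holomorphic foliations. \textit{Contemp. Math.} 58, part III (1987), 233--253.

\end{thebibliography}

\end{document}
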